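\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda_{\max}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The operator norm of random matrices with a variance profile\\ under a second moment assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to first order the operator norm of a symmetric random matrix whose entries are independent, centered, and have bounded variances. Nothing else is assumed about the profile or the laws of the entries. The norm is asymptotically that of the lift of the matrix to the universal covering tree. This gives a necessary and sufficient condition for convergence to the edge of the limiting spectral distribution. We also express the largest eigenvalue through the large entries, the rows, and the quadratic vector equation. That formula holds for every profile of polynomial bandwidth, and this range is optimal.
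\end{abstract}

\section{Introduction}

The norm of a normalized Wigner matrix converges to the edge of the semicircle law. F\"uredi and Koml\'os \cite{FK} proved this for bounded entries, and Bai and Yin \cite{BY} showed that a finite fourth moment is the exact condition for almost sure convergence. For a symmetric matrix $A_N$ with a bounded variance profile, the empirical spectral distribution of $A_N/\sqrt N$ converges to a measure $\mu$ under the conditions of \cite{Zhu}. Cheliotis and Louvaris \cite[Theorem 2.8]{CL} proved that $\|A_N\|/\sqrt N$ tends to the right edge $\mu_\infty$ of $\mu$. They assume that the fourth moments are bounded, that the largest entry is $o(\sqrt N)$, and that the profile either is monotone under doubling of $N$ or converges in $L^1$ faster than any power of $N$.

Much more is known in special situations. Seginer \cite{Seg} and Lata{\l}a, van Handel and Youssef \cite{LHY} compare the norm with the largest row norm, up to constant factors. When all entries are below a suitable negative power of $\log N$, the norm is asymptotically that of a free model, by \cite{BBH,BrH,BCSH}. For stochastic profiles, sharp tail conditions for the limit $2$ are given in \cite{ASTY,GHLZ}. Outliers created by heavy rows were located by Tikhomirov and Youssef \cite{TY} and by Alt, Ducatez and Knowles \cite{ADK}, for homogeneous sparse matrices with bounded weights. Outliers created by large entries were located in \cite{Sos,ABP} and, at the critical tail exponent, by Diaconu \cite{Dia} and Han \cite{Han}, for identically distributed weights with prescribed tails. Each of these sharp results isolates one mechanism, whereas for general entries the profile, the rows and the large entries interact.

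Here we treat the general case. Theorem \ref{cover} finds the norm under the sole assumption that the variances are bounded. It is an analogue for independent entries of the theorem of Bordenave and Collins \cite{BC} on random lifts. Theorem \ref{explicit} gives an explicit form of the answer and also covers profiles of polynomial bandwidth. As a consequence, the hypotheses of \cite{CL} are replaced by necessary and sufficient ones. Our results are of first order only. They do not address the error terms, further eigenvalues and eigenvectors studied in some of the works above.

The proof builds on the nonbacktracking moment method of Benaych-Georges, Bordenave and Knowles \cite{BBK}. The new device is to let the walks backtrack, with a large weight of either sign, on a set of atypical vertices that depends on the matrix. This yields matching upper and lower bounds on a Schur complement, without any symmetry of the laws.

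\smallskip
\noindent\textbf{Notation.} For a bounded self-adjoint operator $A$, we write $\|A\|$ for its norm and $\lm(A)$ for the top of its spectrum. The order of quadratic forms is $\preceq$, the principal submatrix on $V$ is $A_V$, and $\one_V$ is the coordinate projection. The graph of $A$ has the edges $\{i,j\}$ with $i\ne j$ and $A_{ij}\ne0$. Operations on vectors are coordinatewise. ``W.h.p.'' means with probability tending to $1$, and $o_{\PP}(1)$ is a sequence tending to $0$ in probability. We use the inequalities of Bernstein, Bennett, McDiarmid and Talagrand \cite{BLM}. We also use Finner's inequality \cite{Fin}: if $f_1,\dots,f_n\ge0$ are functions of independent variables, and each variable enters at most two of them, then
\begin{equation}\label{finner}
\E\prod_i f_i\le\prod_i(\E f_i^2)^{1/2}.
\end{equation}

\section{Statement of the results}

Let $X=X_N=(x_{ij})$ be a real symmetric $N\times N$ matrix with independent entries, up to symmetry. Their laws may depend on $N,i,j$. Put $s_{ij}:=\E x_{ij}^2$ and $R_i:=\sum_jx_{ij}^2$.

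\begin{assumption}\label{basic}
There is $\alpha\in(0,1]$ such that $\E x_{ij}=0$, $s_{ij}\le N^{-\alpha}$ and $\sum_js_{ij}\le1$ for all $N,i,j$.
\end{assumption}

The case $\alpha=1$ is that of $X=A_N/\sqrt N$ with $A_N$ having centered entries of variance at most $1$. This is the setting of \cite{CL}.

\begin{defn}\label{lift}
The universal cover of the complete graph on $[N]$ is the tree with vertices labeled by $[N]$ in which every vertex has exactly one neighbor of each label other than its own. The \emph{lift} $\widetilde X$ of a symmetric matrix $X$ acts on $\ell^2$ of this tree. If $u,v$ are equal or adjacent and have labels $i,j$, then $\widetilde X_{uv}:=x_{ij}$. All other entries are $0$. We set $\rho(X):=\lm(\widetilde X)$.
\end{defn}

Although we will not need it, $\rho(X)$ is given by the following formula of Garza-Vargas and Kulkarni \cite[Theorem 1.1]{GK}, which rests on \cite{Leh}:
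\[
\rho(X)=\inf_{y\in(0,\infty)^N}\max_i\Big\{x_{ii}+\frac1{y_i}+\frac1{2y_i}\sum_{j\ne i}\Big(\sqrt{1+4x_{ij}^2y_iy_j}-1\Big)\Big\}.
\]

\begin{thm}\label{cover}
If Assumption \ref{basic} holds with $\alpha=1$, then
\[
\frac{\lm(X)-\rho(X)}{1+|\rho(X)|}\to0\qquad\text{and}\qquad\frac{\|X\|-\|\widetilde X\|}{1+\|\widetilde X\|}\to0\qquad\text{in probability.}
\]
\end{thm}

Let $\mathcal W_i(k):=(\widetilde X^k)_{uu}$, where $u$ has label $i$. This is the sum of $x_{i_0i_1}\cdots x_{i_{k-1}i_k}$ over the closed walks from $i$ that reduce to a point when pauses and backtracking steps are erased. For instance, $\mathcal W_i(2)=R_i$.

\begin{cor}\label{criterion}
Let Assumption \ref{basic} hold with $\alpha=1$, and let $a\ge0$. Then $\|X\|\le a+o_{\PP}(1)$ if and only if
\begin{equation}\label{crit}
\max_i\mathcal W_i(2k)\le a^{2k}+o_{\PP}(1)\qquad\text{for each fixed }k\ge1.
\end{equation}
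In particular, suppose that the empirical spectral distribution converges weakly in probability to a measure with right edge $\mu_\infty\in[0,\infty)$. Then $\|X\|\to\mu_\infty$ in probability if and only if \eqref{crit} holds with $a=\mu_\infty$.
\end{cor}

To make the answer explicit, let $S$ be a symmetric matrix with nonnegative entries and row sums at most $1$. Consider the rooted tree in which the root has label $i$ and each vertex has one child of every label. Let $T_i$ be its adjacency operator, with weight $\sqrt{S_{jl}}$ on an edge between labels $j$ and $l$. The spectral measure of $T_i$ at the root is symmetric, and its moment of order $2k$ is
\[
m_i(k)=\sum_{T}\ \sum_{\substack{\varphi:V(T)\to[N]\\ \varphi(\mathrm{root})=i}}\ \prod_{\{u,v\}\in E(T)}S_{\varphi(u)\varphi(v)},
\]
where $T$ runs over the plane rooted trees with $k$ edges. Set $r(S):=\max_i\|T_i\|$. For $\lambda>r(S)$, let $g_i(\lambda):=\sum_{k\ge0}m_i(k)\lambda^{-2k-1}$, the Green function of $T_i$ at the root. Schur's formula and Lemma \ref{tree}(a) give
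\begin{equation}\label{qve}
\frac1g+Sg=\lambda,\qquad\frac1\lambda\le g\le\frac1{\lambda-r(S)},\qquad r(S)=\inf_{y>0}\max_i\Big(\frac1{y_i}+(Sy)_i\Big)\le2.
\end{equation}
These facts are standard: the first is the quadratic vector equation \cite{AEK}, and the last is Lehner's formula \cite{Leh,BBH} for the norm of the free model.

\begin{defn}
For $S$ as above and symmetric matrices $Y,F$, put
\[
\Theta(\lambda):=\lm\Big(F+\diag\Big(\sum_jY_{ij}^2g_j(\lambda)\Big)_{i\in[N]}\Big),\qquad\theta(S,Y,F):=\inf\{\lambda>r(S):\Theta(\lambda)\le\lambda\}.
\]
The function $\Theta$ is continuous and nonincreasing. For $\e>0$, we write $\theta_\e:=\theta(S^\e,Y,F)$, where
\begin{equation}\label{split}
Y_{ij}:=x_{ij}\one_{\{i\ne j,\ |x_{ij}|\le\e\}},\qquad F:=X-Y,\qquad S^\e_{ij}:=\E Y_{ij}^2.
\end{equation}
\end{defn}

\begin{thm}\label{explicit}
Let Assumption \ref{basic} hold, and suppose that $\liminf_N\PP(\max_iR_i\le K)>0$ for some $K\ge1$. Then, for every $\delta>0$,
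\[
\lim_{\e\to0}\limsup_{N\to\infty}\PP\big(|\lm(X)-\theta_\e|>\delta(1+\theta_\e)\big)=0.
\]
If $\alpha=1$, the same is true with $\rho(X)$ in place of $\lm(X)$.
\end{thm}

The condition on $\max_iR_i$ is only a normalization. It always holds after $X$ is divided by a median of $1\vee\max_iR_i^{1/2}$. Subsection \ref{sharp} shows that the theorem fails if $\alpha$ is allowed to tend to $0$, however slowly.

\begin{cor}\label{rows}
Let Assumption \ref{basic} hold. Suppose that $\max_{i,j}|x_{ij}|\to0$ in probability and that $\max_iR_i$ is tight. With $S_{ij}:=\E x_{ij}^2\one_{|x_{ij}|\le1}$, we have
\[
\|X\|=\inf\Big\{\lambda>r(S):\max_i\sum_jx_{ij}^2g_j(\lambda)\le\lambda\Big\}+o_{\PP}(1).
\]
\end{cor}

If $S$ is stochastic and $R:=2\vee\max_iR_i$, the infimum equals $R/\sqrt{R-1}$, the formula found in \cite{TY,ADK} for homogeneous sparse matrices. Under the moment conditions of \cite{CL}, the criterion involves only the profile.

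\begin{cor}\label{fourth}
Let Assumption \ref{basic} hold with $\alpha=1$. Suppose that $\E x_{ij}^4\le C/N^2$ for all $i,j$ and that $\max_{i,j}|x_{ij}|\to0$ in probability. Let $S:=(s_{ij})$.
\begin{itemize}
\item[(a)] $\|X\|-r(S)\to0$ in probability. The convergence is almost sure if $\max_{i,j}|x_{ij}|\to0$ almost surely.
\item[(b)] Suppose that $N^{-1}\sum_im_i(k)\to\int x^{2k}d\mu$ for all $k$, where $\mu$ is a symmetric probability measure with right edge $\mu_\infty$. Then $\|X\|\to\mu_\infty$ in probability if and only if
\begin{equation}\label{profile}
\limsup_{N\to\infty}\max_im_i(k)\le\mu_\infty^{2k}\qquad\text{for each fixed }k\ge1.
\end{equation}
\end{itemize}
\end{cor}

\begin{rem}
1) The hypotheses of Corollary \ref{fourth}(b) amount to Assumptions 2.2 and 2.3 of \cite{CL}. Thus \eqref{profile} is the exact replacement for their two conditions on the profile. The first statement in (a) can also be obtained by combining their truncation with \cite{BBH,BrH,BCSH}.

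2) By the Borel--Cantelli lemma, $\max|x_{ij}|\to0$ almost surely if $\sqrt N|x_{ij}|\le|\xi_{ij}|$ for a single infinite i.i.d.\ array with finite fourth moment. Some relation between different $N$ is needed for this, and the same is true of the almost sure part of \cite[Theorem 2.8]{CL}. Indeed, take independent Wigner matrices whose entries have tail $t^{-5}$. The second Borel--Cantelli lemma gives $\limsup\|X\|=\infty$ almost surely. See also \cite[Appendix A]{GHLZ}.
\end{rem}

\section{Analysis of nonbacktracking walks}

In this section $H$ is a symmetric matrix with zero diagonal and independent centered entries, and $|H_{ij}|\le\e$. Put $v_{ij}:=\E H_{ij}^2$ and $\bar H_{ij}:=H_{ij}\one_{|H_{ij}|>1/\log N}$. For each $i$, let $\chi_i\in\{0,1\}$ be a function of row $i$ of $\bar H$, and let $U:=\{i:\chi_i=1\}$. Let $\pi_i$ be a number with the following property. For any $j,j'$, the probability that $\chi_i$ can be made equal to $1$ by changing $H_{ij},H_{ij'}$ within $[-\e,\e]$ is at most $\pi_i$. Finally, let
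\[
K:=\max_i\sum_jH_{ij}^2,\qquad L(t):=I+t^2\diag\Big(\sum_jH_{ij}^2\Big)_i-tH.
\]

\begin{prop}\label{key}
Given $q\in[1/4,1)$, $c\in(0,1)$, $\kappa\ge1$ and $M\ge2$, there are $\e_0\in(0,1/M]$ and $N_0$ with the following property. Suppose that $\e\le\e_0$, $N\ge N_0$, and that for all $a,b\in[N]$ and $k\ge0$,
\begin{equation}\label{hyp}
\sum_j(v^k)_{aj}\le\kappa q^k,\qquad v_{ab}\le N^{-c},\qquad\sum_jv_{aj}\sqrt{\pi_j}\le N^{-c}.
\end{equation}
Then, with probability at least $1-N^{-2}$:
\begin{itemize}
\item[(a)] $L(t)\succeq\one_U-(1+2K)/M$ for all $t\in[-1,1]$;
\item[(b)] each vector in $\R^U$ has an extension $f\in\R^N$ with $\langle f,(L(1)-\one_U)f\rangle\le(2+2K)\|f\|^2/M$;
\item[(c)] $\|H_U\|\le(1+3K)/\sqrt M$.
\end{itemize}
\end{prop}

\begin{proof}
For $z=\pm M$, define a matrix $B$, indexed by ordered pairs of distinct indices, by
\[
B_{(i,j),(j,l)}:=(\one_{l\ne i}+z\chi_j)H_{jl},
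\]
all other entries being $0$.

\smallskip
\textsc{Claim.} With probability at least $1-N^{-2}$, both matrices $B$ have spectral radius less than $1$.

\smallskip
We first deduce the proposition, using a variant of the Ihara--Bass formula of \cite{WF} and \cite[Section 4]{BBK}. For $|t|\le1$, let $\mathcal L(t)$ have entries
\[
\mathcal L(t)_{ii}=1+\sum_j\frac{t^2H_{ij}^2}{1-t^2H_{ij}^2},\qquad\mathcal L(t)_{ij}=-\frac{tH_{ij}}{1-t^2H_{ij}^2}\quad(i\ne j).
\]
Bounding absolute row sums gives $\|\mathcal L(t)-L(t)\|\le2\e K\le2K/M$.

Put $\zeta:=z/(1+z)$, and suppose that $\mathcal L(t)f=\zeta\one_Uf$ for some $f\ne0$. Define $u_{ij}:=(f_j-tH_{ij}f_i)/(1-t^2H_{ij}^2)$. Then
\[
u_{ij}+tH_{ij}u_{ji}=f_j,\qquad\sum_ltH_{jl}u_{jl}=f_j-(\mathcal L(t)f)_j=(1-\zeta\chi_j)f_j.
\]
The first identity shows that $u\ne0$. Since $(1+z\chi_j)(1-\zeta\chi_j)=1$, the two identities give $tBu=u$, which contradicts the claim. So $\mathcal L(t)-\zeta\one_U$ is invertible for all $|t|\le1$, and it has the same signature as $I-\zeta\one_U$.

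For $z=M$ this says that $\mathcal L(t)\succ\frac M{M+1}\one_U$, which gives (a). For $z=-M$ it says that $\mathcal L(1)-\frac M{M-1}\one_U$ has a negative subspace of dimension $|U|$. This form is positive on $\R^{U^c}$, by the case $z=M$. Hence restriction to $U$ maps the negative subspace onto $\R^U$, which gives (b). For (c), test (a) on vectors supported in $U$ with $t=\pm M^{-1/2}$.

\smallskip
\textsc{Proof of the claim.} Let $\ell:=\lceil7\log N/\log(1/q)\rceil$. By Markov's inequality it suffices to show that $\E\|B^\ell\|_{\rm HS}^2\le N^{-3}$.

\emph{Expansion.} The quantity $\|B^\ell\|_{\rm HS}^2$ is a sum over an initial index and over pairs of walks of length $\ell$ with the same first vertex and the same last edge. Join the two walks into a closed walk $\omega$ of length $2\ell$. If $n_a$ factors $\one_{l\ne i}+z\chi_a$ occur at a vertex $a$, their product equals $\beta_a+\beta'_a\chi_a$. Here the coefficients are deterministic, $\beta_a\in\{0,1\}$ and $|\beta_a'|\le(1+M)^{n_a}$. Moreover, $\beta_a=0$ if $\omega$ backtracks at $a$ at a time other than $0$ and $\ell$. Let $G$ be the simple graph traced by $\omega$, and let $m_e$ be the multiplicity of its edge $e$. Expanding the product over $a$, we get
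\begin{equation}\label{expand}
\E\|B^\ell\|_{\rm HS}^2\le N\sum_{(\omega,W)}(1+M)^{h}\Big|\E\prod_{e\in G}H_e^{m_e}\prod_{a\in W}\chi_a\Big|.
\end{equation}
The sum is over walks $\omega$ and sets $W$ of their vertices such that $\omega$ backtracks only in $W\cup\{\omega_0,\omega_\ell\}$. The exponent $h$ is the number of visits of $\omega$, regarded as a cycle, to
\[
J:=W\cup\{\omega_0,\omega_\ell\}\cup\{a:\deg_Ga\ge3\}.
\]

Vertices outside $J$ have degree $2$ and are crossed without backtracking. Thus $G$ splits into $n$ \emph{chains}, that is, paths or cycles with endpoints in $J$ and interior outside $J$. The walk consists of $h$ complete traversals of chains. The chains are the edges of a connected multigraph on $J$, whose cycle rank is $\gamma:=n-|J|+1$. Let $W_2$ be the set of vertices of $W$ with degree at most $2$, and let $w:=|W_2|$. Counting degrees gives $2n\ge3|J|-2(w+2)$, that is,
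\begin{equation}\label{euler}
n\le3\gamma+2w+1.
\end{equation}

\emph{The expectation.} It vanishes if an edge with $m_e=1$ has no endpoint in $W$. So we may assume that each chain traversed only once has length at most $2$. For a bounded function $\psi$ and $m\ge2$,
\[
|\E H_e\psi(\bar H_e)|=|\E\bar H_e(\psi(\bar H_e)-\psi(0))|\le2v_e\log N\sup|\psi|,\qquad|\E H_e^m\psi(\bar H_e)|\le\e^{m-2}v_e\sup|\psi|.
\]
Condition on the entries outside $G$, and integrate the edges of $G$ one at a time. What remains is at most $\prod_{a\in W_2}\chi_a^*$, where $\chi_a^*$ is the maximum of $\chi_a$ over the values of the at most two edges of $G$ at $a$. By \eqref{finner}, this product has expectation at most $\prod_{a\in W_2}\sqrt{\pi_a}$.

\emph{Summation over labels.} Fix the \emph{shape} of $(\omega,W)$, meaning its class up to relabeling. Summing $\prod v_e$ over the interior labels of a chain of length $k$ from $a$ to $b$ gives at most $(v^k)_{ab}$. By \eqref{hyp},
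\[
\sum_b(v^k)_{ab}\le\kappa q^k,\qquad(v^k)_{ab}\le4\kappa q^kN^{-c},\qquad\sum_b(v^k)_{ab}\sqrt{\pi_b}\le4\kappa q^kN^{-c}.
\]
Choose a spanning tree of the multigraph, rooted at $\omega_0$. Use the middle bound for the $\gamma$ remaining chains, and then sum over the labels of $J$ from the leaves to the root. This produces $4\kappa q^k$ for each chain of length $k$, and an overall factor at most $N^{1-c(\gamma+w-1)}$. By \eqref{euler}, this factor is at most $N^{3-cn/3}$.

Suppose that a chain of length $k$ is traversed $m$ times. If $m\ge2$, then $q^k\e^{(m-2)k}\le q^{mk/2}(2\e)^{m-2}$. If $m=1$, then $q^k(2\log N)^k\le4q^{k/2}\log^2N$. The products $mk$ add up to $2\ell$. So one shape contributes to the sum in \eqref{expand} at most
\[
N^{3-cn/3}q^\ell(16\kappa\log^2N)^n(1+M)^h(2\e)^{(h-2n)_+}.
\]

\emph{Counting shapes.} A shape is determined by $|J|\le2n$, the endpoints and lengths of the chains, the subset $W\subset J$, and the sequence of $h$ oriented chains traversed. Since $n,h\le2\ell$, the number of shapes with given $n,h$ is at most
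\[
2n(2n)^{2n}(2\ell)^n2^{2n}(2n)^h\le(8\ell)^{3n}(2n)^h.
\]
Also,
\[
(2n(1+M))^h(2\e)^{(h-2n)_+}\le(4\ell(1+M))^{2n}\exp\big(8\e(1+M)n\ell\big).
\]
Choose $\e_0$ so that $8\e_0(1+M)\ell\le\frac c6\log N$ for large $N$. Then, for large $N$,
\[
\E\|B^\ell\|_{\rm HS}^2\le N^4q^\ell\cdot2\ell\sum_{n\ge1}\big(N^{-c/6}\log^8N\big)^n\le N^4q^\ell\le N^{-3}.\qedhere
\]
\end{proof}

\section{Small entries plus a thin deformation}

In this section $Z$ satisfies Assumption \ref{basic}, has zero diagonal and variance matrix $S$, and
\begin{equation}\label{classZ}
|Z_{ij}|\le\e\le1,\qquad\sum_i\PP\Big(\sum_jZ_{ij}^2>2\Big)\le b.
\end{equation}
We write $r:=r(S)$. A set $V$ is \emph{$c$-thin} if $\sum_{j\in V}S_{ij}\le N^{-c}$ for all $i$. All thresholds on $\e$ and $N$ below depend only on $\alpha,b,c,\delta$. Chebyshev's inequality gives $\PP(\sum_jZ_{ij}^2>2)\le\e^2$. Hence, by Lemma \ref{rare}(a),
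\begin{equation}\label{omega}
\PP(\Omega^c)\le b\e^2,\qquad\text{where }\Omega:=\Big\{\max_i\sum_jZ_{ij}^2\le5\Big\}.
\end{equation}

\begin{lem}\label{bulk}
Let $\delta\in(0,1)$ and $c>0$. For $\e$ small and $N$ large, there is an index $i_0$, depending only on $S$ and $\delta$, with the following property. If $V\ni i_0$ is deterministic and $V^c$ is $c$-thin, then each of the events $\{\lm(Z_V)\le r-2\delta\}$ and $\{\rho(Z_V)\le r-2\delta\}$ has probability at most $\delta/4$.
\end{lem}

\begin{proof}
Put $\lambda:=r-\delta$ and $\psi(x):=1/\max\{\lambda-x,\delta/2\}$. This function is nondecreasing and $4\delta^{-2}$-Lipschitz. Let $u^{(0)}:=0$, $u^{(m+1)}:=\psi(Su^{(m)})$ and $n:=\lceil4/\delta^2\rceil$. The sequence $u^{(m)}$ is nondecreasing.

Suppose that all coordinates of $u^{(n)}$ are less than $2/\delta$. Then $1/u^{(m+1)}=\lambda-Su^{(m)}$ for $m<n$. By convexity, $y:=n^{-1}\sum_{m=1}^nu^{(m)}$ satisfies $1/y+Sy\le\lambda+Su^{(n)}/n<r$, contrary to \eqref{qve}. So $u^{(n)}_{i_0}=2/\delta$ for some $i_0$.

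Let $\mathcal E_V$ be either of the two events. In the first case, put $\Gamma^V:=(\lambda-Z_V)^{-1}$ on $\mathcal E_V$. In the second, let $\Gamma^V$ be diagonal, with $\Gamma^V_{ii}$ the Green function at $\lambda$ at the root of the tree of self-avoiding paths in $V$ starting from $i$. With the weights given by $Z$, that tree is a subtree of the lift of $Z_V$.

In both cases, for $i\in V$ and $V':=V\setminus\{i\}$, we have $\mathcal E_V\subset\mathcal E_{V'}$. On $\mathcal E_V$ we have $0\preceq\Gamma^V\preceq1/\delta$, and Schur's formula reads
\[
\Gamma^V_{ii}=\psi(Q),\qquad Q:=\sum_{j,l\in V'}Z_{ij}\Gamma^{V'}_{jl}Z_{il}.
\]
Given $Z_{V'}$, on $\mathcal E_{V'}$, the variable $Q$ has mean $\sum_{j\in V'}S_{ij}\Gamma^{V'}_{jj}$ and variance at most $(\e^2+2N^{-\alpha})/\delta^2$.

Let $e_m$ be the maximum of $\E\one_{\mathcal E_V}(u_i^{(m)}-\Gamma^V_{ii})_+$ over $i\in V$ and over those $V$ whose complement is the union of a $c$-thin set and at most $n-m$ points. Then $e_0=0$ and
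\[
e_{m+1}\le\frac4{\delta^2}\Big(e_m+\frac2\delta(N^{-c}+nN^{-\alpha})+\frac1\delta\sqrt{\e^2+2N^{-\alpha}}\Big).
\]
Thus $e_n\le1/4$ for $\e$ small and $N$ large. Taking $i=i_0$ gives $\PP(\mathcal E_V)/\delta\le e_n$.
\end{proof}

\begin{prop}\label{core}
Let $\delta\in(0,1)$ and $c,b>0$. Let $\e$ be small, $N$ large, and $i_0$ as in Lemma \ref{bulk}. Let $F$ be a deterministic symmetric matrix with $|F_{i_0i_0}|\le\delta$ that vanishes outside $U_0\times U_0$, where $U_0$ is $c$-thin. Put $\theta:=\theta(S,Z,F)$. With probability at least $1-\delta$, the event $\Omega$ occurs and
\[
|\lm(Z+F)-\theta|\le5\delta(1+\theta).
\]
If the graph of $F$ is a forest, the same bound holds on this event for $\rho(Z+F)$.
\end{prop}

\begin{proof}
Let $\lambda_*$ stand for $\lm(Z+F)$ or, in the forest case, for $\rho(Z+F)$. If the graph of a matrix is a forest, its lift is a direct sum of copies of its components. Put $n_1:=\lceil10/\delta^2\rceil$ and $\Lambda:=2+n_1\delta$.

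\smallskip
\textsc{Claim.} Fix $\lambda\in[r+\delta,\Lambda]$. On $\Omega$, outside an event of probability $o(1)$,
\begin{equation}\label{twoside}
\Theta(\lambda)\le\lambda\ \Longrightarrow\ \lambda_*\le\lambda+\delta,\qquad\qquad\Theta(\lambda)\ge\lambda\ \Longrightarrow\ \lambda_*\ge\lambda-\delta.
\end{equation}

Assume the claim, and use it at the points $r+n\delta$, $1\le n\le n_1$. If $\theta<r+n_1\delta$, we get $\lambda_*\le\theta+2\delta$. If also $\theta\ge r+2\delta$, we get $\lambda_*\ge\theta-3\delta$. If instead $\theta<r+2\delta$, apply Lemma \ref{bulk} to $V:=U_0^c\cup\{i_0\}$. It gives $\lambda_*\ge r-3\delta\ge\theta-5\delta$ outside an event of probability $\delta/2$.

It remains to consider $\theta\ge r+n_1\delta\ge10/\delta$. Here $\Theta(\theta)=\theta$ and $g(\theta)\le1$, so $|\theta-\lm(F)|\le5$ on $\Omega$. On $\Omega$, Lemma \ref{tree}(a) gives $\|\widetilde Z\|\le5$. Proposition \ref{key}(a), with $H=Z/2$, $U=\emptyset$ and $M=14$, gives $\|Z\|\le5$ on $\Omega$ outside an event of probability $N^{-2}$. Hence $|\lambda_*-\theta|\le10\le\delta\theta$. Together with \eqref{omega}, this proves the proposition.

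\smallskip
\textsc{Proof of the claim.} Let $\eta>0$ be small in terms of $\delta$. Constants $C$ depend only on $\delta$. We choose $\eta$ first, then $\e\le\eta$, and then $N$.

\emph{Step 1: the variances.} Write $g:=g(\lambda)$, $D:=\diag(g)$ and $H:=D^{1/2}ZD^{1/2}$. Then $1/\Lambda\le g\le1/\delta$ and $v=DSD$. The spectral representation of $g$ gives $g^2\le-g'\le g/\delta$. Differentiating \eqref{qve} shows that $w:=-g'/g$ equals $g(1+\sigma)$, where $\sigma:=S(-g')\le\delta^{-2}$. Therefore
\[
vw=g\sigma\le w/(1+\delta^2),\qquad1/\Lambda\le w\le1/\delta.
\]
So the first condition in \eqref{hyp} holds with $q=1/(1+\delta^2)$ and $\kappa=\Lambda/\delta$.

\emph{Step 2: the atypical vertices.} Let $g^{(0)}:=0$ and $g^{(n+1)}:=1/(\lambda-Sg^{(n)})$. These are the Green functions of the first $n+1$ levels of the trees $T_i$. Hence $0\le g-g^{(n)}\le(r/\lambda)^{2n}/\delta$. Fix $k=k(\delta,\eta)$ with $g-g^{(k)}\le\eta$, and call $g^{(1)},\dots,g^{(k)},g$ the \emph{test vectors}.

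Let $I$ be the set of $i$ with $\PP(\sum_jZ_{ij}^2>2)>N^{-\alpha/2}$, so that $|I|\le bN^{\alpha/2}$. Put $\zeta_{ij}:=Z_{ij}^2\one_{|H_{ij}|>1/\log N}=\bar H_{ij}^2/(g_ig_j)$, and
\[
U:=U_0\cup I\cup\Big\{i:\Big|\sum_j(\zeta_{ij}-\E\zeta_{ij})y_j\Big|>\eta\text{ for some test vector }y\Big\}.
\]
We have $(Z_{ij}^2-\zeta_{ij})y_j\le\Lambda/\log^2N$. By Bernstein's inequality, w.h.p.
\begin{equation}\label{typical}
\Big|\sum_jZ_{ij}^2y_j-(Sy)_i\Big|\le2\eta\qquad\text{for all }i\notin U\text{ and all test vectors }y.
\end{equation}

For $\e$ small, changing two entries of $H$ within $[-\e/\delta,\e/\delta]$ changes the sums defining $U$ by at most $\eta/2$. By Lemma \ref{rare}(b) with $L=N^\alpha$, we may therefore take
\[
\pi_i=2(k+1)N^{-\alpha(\delta\eta/2)^2/576}\qquad(i\notin U_0\cup I),
\]
and $\pi_i=1$ otherwise. Thus \eqref{hyp} holds with an exponent that does not depend on $\e$. It still holds if one prescribed index is added to $U$.

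Apply Proposition \ref{key} with $M=\eta^{-2}$ to $U$ and to the $N$ sets $U\cup\{i\}$. On $\Omega$ we have $K\le5/\delta^2$. Part (c) gives
\begin{equation}\label{mass}
\sum_{j\in U}Z_{ij}^2\le C\eta^2\qquad\text{for all }i.
\end{equation}
Put $d_i:=\sum_jZ_{ij}^2g_j$ and $A:=(F+\diag d)_U$. For $i\notin U$, \eqref{qve} and \eqref{typical} give $|1/g_i+d_i-\lambda|\le2\eta$, and in particular $d_i<\lambda$. Since $F$ vanishes outside $U\times U$, the inequality $\Theta(\lambda)\le\lambda$ implies $A\preceq\lambda$. Likewise, $\Theta(\lambda)\ge\lambda$ implies that $U\ne\emptyset$ and $\lm(A)\ge\lambda$.

\emph{Step 3: the matrix.} Note that $D^{-1/2}L(1)D^{-1/2}=\diag(1/g+d)-Z$. So Proposition \ref{key}(a) gives
\begin{equation}\label{upper}
Z+F\preceq(A\oplus\lambda I_{U^c})+C\eta.
\end{equation}
By Proposition \ref{key}(b), every vector in $\R^U$ has an extension $f$ with
\[
\langle f,(Z+F)f\rangle\ge\langle f,(A\oplus\lambda I_{U^c})f\rangle-C\eta\|f\|^2.
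\]
Apply this to a top eigenvector of $A$. The two inequalities prove \eqref{twoside} for $\lm(Z+F)$.

\emph{Step 4: the lift.} Now let the graph of $F$ be a forest. Apply Lemma \ref{tree}(a) to $\widetilde Z$, with weight $g_j$ on labels $j\notin U$ and weight $1/\eta$ on labels in $U$. By \eqref{mass}, we get \eqref{upper} with both sides replaced by their lifts. The graph of $A$ is a forest, so the first implication in \eqref{twoside} follows.

For the second, suppose that $\rho(Z+F)<\lambda-\delta$. Consider the branch of the lift rooted at a vertex of label $j$ that is obtained by deleting its neighbor of label $i$. Let $\gamma_{j\to i}>0$ be the Green function of this branch at its root, evaluated at $\lambda-\delta$. For $j\notin U$,
\[
1/\gamma_{j\to i}=\lambda-\delta-\sum_{l\ne i,j}Z_{jl}^2\gamma_{l\to j}.
\]
By \eqref{typical} and \eqref{mass}, $\sum_{l\notin U\cup\{i\}}Z_{jl}^2g_l^{(n)}\ge(Sg^{(n)})_j-\delta$ for $j\notin U$ and $n\le k$. Induction on $n$ now gives
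\[
\gamma_{j\to i}\ge g_j^{(k)}\ge g_j-\eta\qquad(j\notin U,\ i\ne j).
\]

Let $\mathcal C$ be a component of the graph of $A$. Restrict the lift of $Z+F$ to a copy of $\mathcal C$ together with the branches attached to it through labels outside $U$. The Schur complement onto that copy gives
\[
F_{\mathcal C}+Z'+\diag\Big(\sum_{j\notin U}Z_{ij}^2\gamma_{j\to i}\Big)_{i\in\mathcal C}\prec\lambda-\delta,
\]
where $Z'$ keeps the entries of $Z$ on the edges of $\mathcal C$. By \eqref{mass} and Lemma \ref{tree}(a), $\|Z'\|\le C\eta$. The diagonal entries in the last display are at least $d_i-C\eta$. Hence $A\prec\lambda-\delta+C\eta\prec\lambda$, and so $\Theta(\lambda)<\lambda$.
\end{proof}

\section{Proof of Theorems \ref{explicit} and \ref{cover}}

\begin{lem}\label{stable}
Consider two sequences of triples with $\max_i\sum_j|S_{ij}-S'_{ij}|\to0$ and $\max_i\sum_jY_{ij}'^2\le K$. For each $\delta>0$,
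\[
|\theta(S,Y,F)-\theta(S',Y',F')|\le\delta+\|F-F'\|+\delta^{-1}\max_i\sum_j|Y_{ij}^2-Y_{ij}'^2|+o(1),
\]
where $o(1)$ depends only on $K$, $\delta$ and the sequences $S,S'$.
\end{lem}

\begin{proof}
Lemma \ref{tree}(a) gives $\max_i\|T_i-T_i'\|\to0$. So $r(S)-r(S')\to0$, and the two vectors $g$ differ by $o(1)$, uniformly for $\lambda\ge r(S)\vee r(S')+\delta$. On this range the two functions $\Theta$ differ by at most the sum of the last three terms. The conclusion follows because both functions are nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By homogeneity we may take $K=1$. Then \eqref{finner} gives $\PP(\max_iR_i\le1)\le\exp(-\frac12\sum_i\PP(R_i>1))$. Hence $\sum_i\PP(R_i>1)\le b$ for some constant $b$ and all large $N$. Let
\[
I:=\{i:\PP(R_i>1)>N^{-\alpha/2}\},\qquad\text{so that}\qquad\sum_{j\in I}s_{ij}\le bN^{-\alpha/2}\text{ for all }i.
\]
For $i\notin I$, Lemma \ref{rare}(b) applies to $\xi_j=x_{ij}^2\wedge1$ with $L=N^\alpha$.

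Fix $\delta\in(0,1)$ and $n_0:=\lceil2/\alpha\rceil$. Choose $\eta\in(0,1)$ with $3(3+n_0)\sqrt\eta\le\delta/2$. Let $\e$ be small, and let $Y,F$ be as in \eqref{split}.

\smallskip
1) \emph{The graph of large entries.} Let $\mathcal G$ be the graph of $F$, and let $p=(p_{ij})$ be the matrix of its edge probabilities. Then $p_{ij}\le s_{ij}/\e^2$, so all degrees are at most $\log N$ w.h.p. Lemma \ref{rare}(b) gives $\sum_jp_{ij}\le N^{-a}$ for $i\notin I$, where $a:=\alpha\e^2/13$. Hence
\[
\|p\|^2\le\max_i\sum_j(p^2)_{ij}\le\e^{-2}N^{-a}+\e^{-4}bN^{-\alpha/2}\to0.
\]
Consider subgraphs on $I^c$ made of a tree on $m$ vertices and $n_0$ further edges between these vertices. Their expected number is at most $N4^mN^{-a(m-1)}(m^2\e^{-2}N^{-\alpha})^{n_0}$, and the sum of this bound over $m\ge2$ tends to $0$. So, w.h.p., the graph induced on $I^c$ is the union of a forest and at most $n_0$ matchings.

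If $\alpha=1$, then $\tr p^2\le\e^{-2}N^{-1}\sum_{i,j}p_{ij}\to0$. The expected number of cycles is at most $\sum_{k\ge3}(\tr p^2)^{k/2}\to0$. In this case $\mathcal G$ is a forest w.h.p.

\smallskip
2) \emph{The heavy vertices.} Call $h$ \emph{heavy} if $h\in I$ or $\sum_jF_{hj}^2>\eta$. Let $U_0$ consist of the heavy vertices and their neighbors in $\mathcal G$. Let $F'$ keep the entries of $F$ that lie in a heavy row or column. By 1) and Lemma \ref{tree}(a), w.h.p.
\begin{equation}\label{light}
\|F-F'\|\le(3+n_0)\sqrt\eta.
\end{equation}
We show that, for some $c\in(0,\alpha/4)$ that does not depend on $\e$, w.h.p.
\begin{equation}\label{thin}
\max_i\sum_{j\in U_0}s_{ij}\le N^{-c}.
\end{equation}

Put $\varpi_h:=1$ for $h\in I$ and $\varpi_h:=\PP(\sum_jF_{hj}^2>\eta/2)$ otherwise. For $h\notin I$ we have $\sum_j\E(F_{hj}^2\wedge1)\le N^{-a}+N^{-\alpha}\le\eta/4$. So Lemma \ref{rare}(b) and the bound on the weight of $I$ give a constant $c=c(\alpha,\eta)<\alpha/4$ such that, for large $N$ and all $i$,
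\[
\sum_hs_{ih}\varpi_h\le N^{-3c},\qquad\sum_js_{ij}\sum_h\PP(F_{jh}^2>\eta/2)\le N^{-3c}.
\]
For $j\in I$ we bounded the inner sum by $2/\eta$.

Fix $i$, and let
\[
\Xi_h:=\one_{\{h\text{ heavy},\ \deg h\le\log N\}}\Big(s_{ih}+\sum_{j\sim h}s_{ij}\Big).
\]
This is a function of row $h$ of $F$, and it is at most $(1+\log N)N^{-\alpha}$. By independence,
\[
\PP(j\sim h,\ h\text{ heavy})\le\PP(F_{jh}^2>\eta/2)+p_{jh}\varpi_h.
\]
Therefore $\sum_h\E\Xi_h\le(2+\e^{-2})N^{-3c}\le N^{-2c}$. With $t:=N^{\alpha/2}$, inequality \eqref{finner} gives $\E\exp(t\sum_h\Xi_h)\le\exp(2tN^{-2c})$. Markov's inequality and a union bound over $i$ prove \eqref{thin}.

\smallskip
3) \emph{Resampling.} We use a device from \cite{Agg,Han}. Let $X'$ agree with $Y$ except on the edges of $\mathcal G$. On such an edge, let $X'_{ij}$ be a fresh sample of $x_{ij}$ conditioned on $|x_{ij}|\le\e$. Then $X'$ has independent entries, it is independent of $F$, and $|X'_{ij}|\le|x_{ij}|$. Put $Z:=X'-\E X'$.

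Since $x_{ij}$ is centered, $|\E X'_{ij}|\le2\sqrt{p_{ij}s_{ij}}$. By the Cauchy--Schwarz inequality, $\|\E X'\|\le2\|p\|^{1/2}\to0$. It follows that $Z$ satisfies Assumption \ref{basic} and \eqref{classZ}, with $2\e$ in place of $\e$. Its variance matrix $S$ satisfies
\[
S_{ij}\le s_{ij},\qquad\sum_j|S_{ij}-S^\e_{ij}|\le5\sum_jp_{ij}s_{ij}\le5\e^{-2}N^{-\alpha}.
\]
The expected number of neighbors $j$ of $i$ with $|X'_{ij}|>\log^{-2}N$ is at most $\e^{-2}N^{-\alpha}\log^4N$. So w.h.p.\ no vertex has $n_0$ such neighbors. Bounding the absolute row sums of $X'-Y$, we get, w.h.p.,
\begin{equation}\label{YZ}
\|Y-Z\|\le(n_0+1)\e.
\end{equation}

\smallskip
4) \emph{Conclusion.} The index $i_0$ is deterministic, so $|F'_{i_0i_0}|\le\delta$ w.h.p. Since $c$ does not depend on $\e$, we may take $\e$ small enough to apply Proposition \ref{core} to $Z$ and $F'$, conditionally on $F$.

On $\Omega$, by \eqref{light}, \eqref{YZ} and Lemma \ref{stable}, we have $|\theta_\e-\theta(S,Z,F')|\le2\delta$ for $\e$ small and $N$ large. Lemma \ref{tree}(a) shows that $\|\widetilde E\|\le3\|E\|$ for every symmetric matrix $E$. So replacing $X$ by $Z+F'$ changes $\lm$ and $\rho$ by at most $\delta$. Thus, with probability at least $1-\delta-o(1)$,
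\[
|\lm(X)-\theta_\e|\le20\delta(1+\theta_\e).
\]
When $\alpha=1$, the graph of $F'$ is a forest w.h.p., so the same holds for $\rho(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Fix $\beta\in(0,1)$, and let $K_N$ be the least $K\ge1$ with $\PP(\max_iR_i\le K)\ge\beta$. Theorem \ref{explicit} applies to $X/\sqrt{K_N}$ and gives
\[
|\lm(X)-\rho(X)|\le o_{\PP}(1)\big(\sqrt{K_N}+|\rho(X)|\big).
\]
With probability at least $1-\beta$ we have $K_N\le1\vee\max_iR_i$. The off-diagonal part of $\widetilde X$ has symmetric spectrum, so
\[
\max_iR_i^{1/2}\le\|\widetilde X\|\le\rho(X)+2\max_i|x_{ii}|.
\]
The last maximum is tight because $\sum_i\E x_{ii}^2\le1$. Letting $\beta\to0$ proves the first assertion. Applying it to $X$ and $-X$ proves the second.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{criterion}]
By Theorem \ref{cover}, we may replace $\|X\|$ by $\|\widetilde X\|$. Necessity follows from $\mathcal W_i(2k)\le\|\widetilde X\|^{2k}$.

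Conversely, assume \eqref{crit}. The case $k=1$ shows that $T:=\pm\widetilde X+a+1$ has nonnegative diagonal w.h.p. Minkowski's inequality for the spectral measures gives $\sup_u(T^k)_{uu}\le(2a+1)^k+o_{\PP}(1)$ for each $k$. Apply Lemma \ref{tree}(b) with any $\lambda>2a+1$ and a large fixed $n$. This gives $\lm(T)\le2a+1+o_{\PP}(1)$ for both signs, as required.

For the last statement, weak convergence supplies the bound $\|X\|\ge\mu_\infty-o_{\PP}(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rows}]
By independence, $\sum_{i,j}\PP(|x_{ij}|>\e)\to0$ for each $\e>0$. Hence $\max_i\sum_j|S_{ij}-S_{ij}^\e|\to0$, and w.h.p.\ $F$ is the diagonal part of $X$. By Lemma \ref{stable}, $\theta_\e-\theta(S,X,0)\to0$ in probability. The infimum in the statement is $\theta(S,X,0)$, and it is tight, being at most $3\vee\max_iR_i$. Now apply Theorem \ref{explicit} to $X$ and $-X$.
\end{proof}

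We record a consequence of Bennett's inequality. Suppose that $\max_i\sum_j\E Y_{ij}^4\le N^{-1/2}$ for each $\e$ and all large $N$. If $y$ is deterministic and uniformly bounded, $\eta>0$, and $\e$ is small enough, then w.h.p.
\begin{equation}\label{bennett}
\max_i\Big|\sum_j(Y_{ij}^2-\E Y_{ij}^2)y_j\Big|\le\eta.
\end{equation}
Indeed, each row fails with probability $O(N^{-c\eta/\e^2})$, where $c>0$ depends only on the bound on $y$.

\begin{proof}[Proof of Corollary \ref{fourth}]
(a) Truncation at any fixed level changes the row sums of $S$ by $O(1/N)$. By \eqref{bennett} with $y=1$, $\max_iR_i$ is tight. So Corollary \ref{rows} and Lemma \ref{stable} give $\|X\|=\theta(S,X,0)+o_{\PP}(1)$. Let $\lambda:=r(S)+\delta$. Then $Sg(\lambda)\le\lambda-\delta$ by \eqref{qve}. So \eqref{bennett} gives $\max_i\sum_jx_{ij}^2g_j(\lambda)\le\lambda$ w.h.p. Hence $r(S)\le\theta(S,X,0)\le r(S)+\delta$ w.h.p.

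For almost sure convergence, let $\hat X$ keep the entries of modulus at most $N^{-1/8}$. The probability that some row has six larger entries is at most $N(CN^{-1/2})^6$, which is summable. So, almost surely, $\|X-\hat X\|\le5\max|x_{ij}|$ for large $N$, and this tends to $0$. By Talagrand's inequality for convex Lipschitz functions, $\|\hat X\|$ deviates from its median by more than $\delta$ with probability at most $4\exp(-c\delta^2N^{1/4})$. By the first part, this median is $r(S)+o(1)$.

(b) We have $m_i(k)\le r(S)^{2k}$. This gives $\liminf r(S)\ge\mu_\infty$ and, by (a), the necessity of \eqref{profile}. Conversely, Lemma \ref{tree}(b), applied to the operators $T_i$, shows that \eqref{profile} implies $\limsup r(S)\le\mu_\infty$.
\end{proof}

\section{Examples}

\subsection{Measurable profiles}
Let $W:[0,1]^2\to[0,1]$ be symmetric and Borel. Sample independent uniform points $u_1,u_2,\dots$ and take $s_{ij}=W(u_i,u_j)/N$. Let $m(u,k)$ be defined like $m_i(k)$, with the root at $u$ and integrals of $W$ in place of sums. By McDiarmid's inequality, $\max_i|m_i(k)-m(u_i,k)|\to0$ almost surely. So the hypothesis of Corollary \ref{fourth}(b) holds, with $\int x^{2k}d\mu=\int m(u,k)\,du$.

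Jensen's inequality $m_i(k)^n\le m_i(kn)$ passes to the limit and gives $\int m(u,k)^n\,du\le\mu_\infty^{2kn}$ for all $n$. Thus $m(u,k)\le\mu_\infty^{2k}$ almost everywhere, and \eqref{profile} holds. Under the moment conditions of Corollary \ref{fourth}, we conclude that $\|X\|\to\mu_\infty$ in probability for almost every sample. No regularity of $W$ is needed.

\subsection{The critical tail with a variance profile}
The next result extends the limit law of \cite{Dia} to arbitrary profiles. The sample covariance case is in \cite{Han}.

\begin{cor}
Let $x_{ij}=\sigma_{ij}\xi_{ij}/\sqrt N$ with $\sigma_{ij}\in[0,1]$. Let the $\xi_{ij}$, $i\le j$, be i.i.d.\ with mean $0$ and variance $1$, and suppose that $t^4\PP(|\xi_{11}|>t)\to\tau\in(0,\infty)$. With $S:=(s_{ij})$, for each $\lambda>\limsup r(S)$,
\[
\PP(\|X\|\le\lambda)-\exp\Big(-\frac{\tau}{2N^2}\sum_{i,j}\sigma_{ij}^4g_i(\lambda)^2g_j(\lambda)^2\Big)\to0.
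\]
\end{cor}

\begin{proof}
For fixed $\e$, the graph of $F$ is w.h.p.\ a matching, its entries are tight, and its diagonal is $o_{\PP}(1)$. Also $\sum_j\E Y_{ij}^4=O(\log N/N)$ and $\max_i\sum_j|S_{ij}-S^\e_{ij}|\to0$. So Theorem \ref{explicit} applies, and Lemma \ref{stable} lets us replace $S^\e$ by $S$ and drop the diagonal of $F$.

Put $\Phi(\lambda):=\lm(F-\diag(1/g(\lambda)))$. By \eqref{qve} and \eqref{bennett}, for small $\e$ the difference $\Theta-\lambda$ is w.h.p.\ within $2\eta$ of $\Phi$ at any fixed point near $\lambda$. Since $(1/g)'\ge1$, the function $\Phi$ decreases with slope at most $-1$. Therefore, w.h.p., $\Phi(\lambda)\le0$ implies $\theta(S,Y,F)\le\lambda+3\eta$, and $\Phi(\lambda)>0$ implies $\theta(S,Y,F)\ge\lambda-3\eta$.

For small $\e$, the event $\Phi(\lambda)\le0$ means that $x_{ij}^2g_ig_j\le1$ for all $i<j$. It is the same event for $X$ and $-X$, and its probability is the stated exponential up to $o(1)$. That exponential is Lipschitz near $\lambda$, uniformly in $N$. Letting $\eta\to0$ finishes the proof.
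\end{proof}

\subsection{The assumptions on the variances}\label{sharp}
The following block constructions are in the spirit of \cite{Seg}. Let $\alpha_N\to0$, and choose $n\to\infty$ with $n^2(\alpha_N\log N+\log2)\le\frac12\log N$. Take $\lfloor N/n\rfloor$ diagonal blocks of size $n$. Let each off-diagonal entry of a block take each of the values $\pm1/n$ with probability $N^{-\alpha_N}/2$, and be $0$ otherwise. Then $s_{ij}\le N^{-\alpha_N}$ and $R_i\le1/n$, so $\theta_\e\to0$. But w.h.p.\ some block has all its off-diagonal entries equal to $1/n$, so $\lm(X)\to1$. Thus the bound $N^{-\alpha}$ in Theorem \ref{explicit} cannot be replaced by any bound $N^{-o(1)}$.

Next take blocks of size $4$, with each of the values $\pm1$ having probability $N^{-1/7}/2$. Then w.h.p.\ $\lm(X)=3$, while $\rho(X)\le2\sqrt2$. So Theorem \ref{cover}, unlike Theorem \ref{explicit}, does not extend to all $\alpha>0$.

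\section{Two technical lemmas}

\begin{lem}\label{tree}
Let $T$ be a real bounded self-adjoint operator on $\ell^2$ of a locally finite rooted tree, with $T_{uv}=0$ unless $u,v$ are equal or adjacent. Write $u\succ v$ if $u$ is a child of $v$.
\begin{itemize}
\item[(a)] For any positive weights $y_v$, on finitely supported vectors,
\[
T\preceq\diag\Big(T_{vv}+\frac1{y_v}+\sum_{u\succ v}T_{vu}^2y_u\Big)_v.
\]
In particular, $\|T\|\le\sup_v|T_{vv}|+2\sup_v(\sum_{u\succ v}T_{vu}^2)^{1/2}$.
\item[(b)] Suppose that the diagonal is nonnegative. Let $\nu_v(k)\le(T^k)_{vv}$ be the total weight of the closed walks of length $k$ from $v$ that stay among $v$ and its descendants. For all $\lambda>0$ and $n\ge0$,
\[
\lm(T)\le\lambda\Big(1+\sum_{k=n+1}^{2n+2}\lambda^{-k}\sup_v\nu_v(k)\Big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Sum the inequalities $2T_{vu}f_uf_v\le f_u^2/y_u+T_{vu}^2y_uf_v^2$ over $u\succ v$. For the norm bound, take $y$ constant and use both $T$ and $-T$.

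(b) All closed walks have nonnegative weight. Decomposing at the last excursion from $v$ gives
\[
\nu_v(k)=T_{vv}\nu_v(k-1)+\sum_{a+b=k-2}\nu_v(a)\sum_{u\succ v}T_{vu}^2\nu_u(b).
\]
So $y_v:=\sum_{k\le n}\nu_v(k)\lambda^{-k-1}\ge1/\lambda$ satisfies
\[
1+y_v\Big(T_{vv}+\sum_{u\succ v}T_{vu}^2y_u\Big)\le\lambda y_v+\sum_{k=n+1}^{2n+2}\nu_v(k)\lambda^{-k}.
\]
Divide by $y_v$ and apply (a).
\end{proof}

The second lemma says that if a row is rarely large, then even a small deviation of it is polynomially unlikely. Part (a) is the classical Hoffmann-J{\o}rgensen argument.

\begin{lem}\label{rare}
Let $\xi_1,\dots,\xi_N\in[0,1]$ be independent, and let $\Sigma:=\sum_j\xi_j$.
\begin{itemize}
\item[(a)] $\PP(\Sigma>a+3)\le\PP(\Sigma>a)\PP(\Sigma>2)$ for all $a\ge0$.
\item[(b)] Suppose that $L\ge16$, that $\E\xi_j\le1/L$ for all $j$, and that $\PP(\Sigma>2)\le L^{-1/2}$. Let $\eta\in(0,1)$, and let $\zeta_j$ be independent with $0\le\zeta_j\le\xi_j$. Then
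\[
\sum_j\PP(\xi_j>\eta)\le\frac{\log L}{L^{\eta/12}-1},\qquad\PP\Big(\Big|\sum_j(\zeta_j-\E\zeta_j)\Big|>\eta\Big)\le2L^{-\eta^2/576}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) When the partial sums first exceed $a$, they are at most $a+1$. The remaining terms are independent of the past, and their sum must exceed $2$.

(b) By (a), $\PP(\Sigma>3n)\le L^{-n/2}$. With $t:=\frac1{12}\log L$,
\[
\E e^{t\Sigma}\le\sum_{n\ge0}L^{(n+1)/4}L^{-n/2}\le2L^{1/4}.
\]
Each number $\E(e^{t\xi_j}-1)$ is at most $e^t/L\le1$, and $x\le2\log(1+x)$ on $[0,1]$. Therefore
\[
\sum_j\E(e^{t\xi_j}-1)\le2\log\E e^{t\Sigma}\le\log L.
\]
This gives the first bound. For $|\beta|\le1$ and $x\ge0$ we have $e^{\beta x}-1-\beta x\le\beta^2(e^x-1)$. Hence
\[
\log\E\exp\Big(\beta t\sum_j(\zeta_j-\E\zeta_j)\Big)\le\beta^2\log L.
\]
Markov's inequality with $\beta=\pm\eta/24$ gives the second bound.
\end{proof}

\begin{thebibliography}{99}\small
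\bibitem{Agg} A. Aggarwal. Bulk universality for generalized Wigner matrices with few moments. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s, and T. Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} 261, 2019.
\bibitem{ADK} J. Alt, R. Ducatez, and A. Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 49, 2021.
\bibitem{ASTY} D. J. Altschuler, P. Oliveira Santos, K. Tikhomirov, and P. Youssef. On spectral outliers of inhomogeneous symmetric random matrices. arXiv:2401.07852.
\bibitem{ABP} A. Auffinger, G. Ben Arous, and S. P\'ech\'e. Poisson convergence for the largest eigenvalues of heavy tailed random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 2009.
\bibitem{BY} Z. D. Bai and Y. Q. Yin. Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix. \emph{Ann. Probab.} 16, 1988.
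\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo, and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.
\bibitem{BCSH} A. S. Bandeira, G. Cipolloni, D. Schr\"oder, and R. van Handel. Matrix concentration inequalities and free probability II. arXiv:2406.11453.
\bibitem{BBK} F. Benaych-Georges, C. Bordenave, and A. Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56, 2020.
\bibitem{BC} C. Bordenave and B. Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190, 2019.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BrH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.
\bibitem{CL} D. Cheliotis and M. Louvaris. The limit of the operator norm for random matrices with a variance profile. arXiv:2404.13795.
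\bibitem{Dia} S. Diaconu. More limiting distributions for eigenvalues of Wigner matrices. arXiv:2203.08712.
\bibitem{Fin} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{FK} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 1981.
\bibitem{GK} J. Garza-Vargas and A. Kulkarni. Spectra of infinite graphs via freeness with amalgamation. arXiv:1912.10137.
\bibitem{GHLZ} R. Geng, Z. He, D.-Z. Liu, and G. Zou. BBP transition for deformed inhomogeneous random matrices. arXiv:2610.24796.
\bibitem{Han} Y. Han. Deformed Fr\'echet law for Wigner and sample covariance matrices with tail in crossover regime. arXiv:2402.05590.
\bibitem{LHY} R. Lata{\l}a, R. van Handel, and P. Youssef. The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214, 2018.
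\bibitem{Leh} F. Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121, 1999.
\bibitem{Seg} Y. Seginer. The expected norm of random matrices. \emph{Combin. Probab. Comput.} 9, 2000.
\bibitem{Sos} A. Soshnikov. Poisson statistics for the largest eigenvalues of Wigner random matrices with heavy tails. \emph{Electron. Commun. Probab.} 9, 2004.
\bibitem{TY} K. Tikhomirov and P. Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58, 2021.
\bibitem{WF} Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. \emph{Adv. Neural Inf. Process. Syst.} 22, 2009.
\bibitem{Zhu} Y. Zhu. A graphon approach to limiting spectral distributions of Wigner-type matrices. \emph{Random Structures Algorithms} 56, 2020.
\end{thebibliography}

\end{document}
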